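\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\J{\mathcal J}
\def\frt{\mathfrak t}
\def\frp{\mathfrak p}
\def\sll{\mathfrak{sl}}
\def\gll{\mathfrak{gl}}
\def\soo{\mathfrak{so}}
\def\spp{\mathfrak{sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\proj}{pr}
\def\fin{\hfill$\square$\smallskip}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}

\title{Fine set gradings on the classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every fine set grading on a classical simple Lie algebra of type different from $D_4$, over an algebraically closed field of characteristic zero, is a group grading. This solves for these algebras the problem of Patera and Zassenhaus in the generality in which it was posed. We also prove that every simple Lie algebra has only finitely many set gradings up to equivalence, all of them compatible with the Killing form.
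\end{abstract}

\maketitle

\section{Introduction}

A grading cuts a Lie algebra into subspaces in such a way that the bracket of any two of them falls inside a third one. The root decomposition, the decompositions attached to symmetric spaces and the basis of Pauli matrices are familiar examples. Patera and Zassenhaus \cite{PZ} took this property as the definition, with no group in it, and proposed to find the gradings of the simple Lie algebras which cannot be cut any further. We speak of \emph{set gradings}, and of \emph{fine} set gradings.

Their approach rested on the assertion that the components of a set grading on a simple complex Lie algebra can be labelled by elements of an abelian group. Fine gradings would then correspond to the maximal abelian diagonalizable subgroups (MAD-groups) of the automorphism group. These subgroups are now known: see \cite{HPP,E3} for the classical algebras, the work of Draper and Viruel \cite{DV} for $\mathfrak e_6$, \cite{Yu} for the $E$-series, and the monograph \cite{EK}. But the assertion is false. Elduque found set gradings which cannot be labelled even by a semigroup \cite{E1,E2}, and afterwards he found set gradings on simple Lie algebras, starting with $\soo_{26}$, which are not group gradings \cite{E4}.

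Hence the lists of MAD-groups do not answer the original question by themselves. A fine group grading might admit a further refinement as a set grading (that this does not happen for the $\Z_3^4$-grading on $\mathfrak e_6$ is remarked in \cite[\S3.2]{DV}). There might also be fine set gradings unrelated to any automorphism. As far as we know, neither possibility had been excluded for any of the four classical series. We exclude both.

\begin{te}\label{te_clasicas}
Let $L$ be a simple Lie algebra of type $A$, $B$, $C$ or $D$, different from $D_4$, over an algebraically closed field of characteristic zero. Then every fine set grading on $L$ is a group grading. Consequently, every set grading on $L$ is a coarsening of a group grading, and the equivalence classes of fine set gradings on $L$ are in bijection with the conjugacy classes of MAD-groups of $\aut L$.
\end{te}

So the list in \cite{E3} is the complete solution of the problem of Patera and Zassenhaus for these algebras. Every non-group grading on them arises by merging components of a member of that list. Simplicity is needed: the six lines spanned by the standard basis of $\sll_2\oplus\sll_2$ form a fine set grading, and two of them would have degree zero in any group.

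Theorem~\ref{te_clasicas} does not cover $D_4$ or the exceptional algebras. The first half of its proof, however, works for all types, and it gives the following result.

\begin{te}\label{te_general}
Let $L$ be any finite-dimensional simple Lie algebra over an algebraically closed field of characteristic zero, with Killing form $\kappa$, and let $L=\bigoplus_{s\in S}L_s$ be a set grading.
\begin{itemize}
\item[a)] For each $s\in S$ there is exactly one $t\in S$ with $\kappa(L_s,L_t)\ne0$.
\item[b)] If $[L_s,L_u]$ and $[L_s,L_v]$ are nonzero and lie in the same component, then $u=v$.
\end{itemize}
Moreover, $L$ has only finitely many set gradings up to equivalence.
\end{te}

Properties a) and b) are immediate for group gradings. The difficulty with a set grading is that no automorphism is given, so the usual passage to quasitori, or to gradings on matrix algebras, is not available. We first prove that the Fitting decomposition relative to a homogeneous element is graded. From this we recover, for fine set gradings, two facts which are well known for group gradings: the existence of homogeneous $\sll_2$-triples, and the semisimplicity of the homogeneous elements of weight zero (compare \cite{Hes} and \cite[Lemma~1]{DV}). They lead to the duality in a).

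Next we let the Casimir operator act on the endomorphisms which preserve the components. For a classical algebra this produces a commutative algebra of matrices. It splits the natural module into blocks, and the homogeneous elements are made of invertible blocks. A finite abelian group is then read off from the products of these blocks. The gradings reached at the end have the shape known for group gradings from \cite{BSZ,E3}, but no classification theorem is used.

The paper is arranged as follows. Section~\ref{sec_gen} fixes the terminology and states two structural propositions. In Section~\ref{sec_descripcion} we use them to describe an arbitrary fine set grading on a classical algebra, which proves Theorem~\ref{te_clasicas}. The first proposition and Theorem~\ref{te_general} are proved in Section~\ref{sec_tec1}, and the second proposition in Section~\ref{sec_tec2}.

\section{Generalities}\label{sec_gen}

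\subsection{Notions about gradings}

Throughout, $\F$ is an algebraically closed field of characteristic zero and $L$ is a finite-dimensional simple Lie algebra over $\F$, with Killing form $\kappa$.

A \emph{set grading} is a decomposition $\Gamma:L=\bigoplus_{s\in S}L_s$ into nonzero subspaces, the \emph{components}, such that each $[L_s,L_t]$ is contained in some component. If $[L_s,L_t]\ne0$, the label of that component is denoted by $s*t$; otherwise $s*t$ is undefined. The partial operation $*$ is commutative. The elements of the components are called \emph{homogeneous}, and a subspace spanned by homogeneous elements is called \emph{graded}. A linear map \emph{preserves} $\Gamma$ if it maps each component into itself.

We say that $\Gamma$ is a \emph{group grading} if $S$ can be embedded in an abelian group so that $s*t=s+t$ whenever $s*t$ is defined. Two set gradings are \emph{equivalent} if an automorphism of $L$ carries the components of the first onto those of the second. A set grading \emph{refines} $\Gamma$ if each of its components lies in a component of $\Gamma$, and then $\Gamma$ is a \emph{coarsening} of it. We call $\Gamma$ \emph{fine} if no other set grading refines it. Every set grading is a coarsening of a fine one. The equivalence classes of group gradings which are fine among group gradings correspond to the conjugacy classes of MAD-groups of $\aut L$ (see \cite[Chapter~1]{EK}).

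The next observation will take the place of the computations with degrees.

\begin{lm}\label{le_tres}
If three homogeneous elements add up to zero, those which are nonzero lie in the same component.
\end{lm}

\textbf{Proof.} Otherwise one of the nonzero elements would be the only one in its component, and the projection onto that component would show that it is zero. \fin

\subsection{Structure of a fine set grading}

Put $\frt=\{z\in L\mid \ad z\text{ preserves }\Gamma\}$. The proof of the following result is postponed to Section~\ref{sec_tec1}.

\begin{pr}\label{pr_dualidad}
Let $\Gamma$ be a fine set grading on $L$.
\begin{itemize}
\item[i)] There is an involution $s\mapsto\bar s$ of $S$ such that $\kappa(L_s,L_t)\neq0$ if and only if $t=\bar s$. Whenever $s*u$ is defined,
$$
\bar s*(s*u)=u\qquad\text{and}\qquad \overline{s*u}=\bar s*\bar u .
$$
\item[ii)] The elements of $\frt$ act by scalars on each component, and $[L_s,L_{\bar s}]\subset\frt$ for all $s$. Either $\frt=0$, or $\frt$ is a component $L_e$ with $\bar e=e$. If $t*u=u$ for some $u$, then $L_t=\frt$.
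\end{itemize}
\end{pr}

In particular $s*u=s*v$ implies $u=v$. We refer to this as \emph{cancellation}. It shows that the centralizer of a homogeneous element, and hence of a graded subspace, is graded.

\subsection{A commutative algebra of matrices}\label{sub_clasicas}

In view of the isomorphisms in low rank, the algebras in Theorem~\ref{te_clasicas} are
\begin{equation}\label{eq_lista}
\sll(V)\ \ (n\ge3),\qquad \spp(V)\ \ (n\ge2\text{ even}),\qquad \soo(V)\ \ (n\ge7,\ n\ne8),
\end{equation}
where $n=\dim V$. The trace form $\tr(xy)$ of $V$ is a nonzero multiple of $\kappa$ on $L$. Let $\proj\colon\End V\to L$ be the orthogonal projection for this form. In the symplectic and orthogonal cases, let $*$ be the adjoint involution of $\End V$ and let $\J$ be the space of symmetric elements. For $\sll(V)$ let $\J=\End V$. For $q\in\J$ define $J_q\in\End L$ by $J_q(z)=\proj(qz+zq)$, and put
$$
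\A=\{q\in\J\mid J_q\text{ preserves }\Gamma\}.
$$
The following result will be proved in Section~\ref{sec_tec2}.

\begin{pr}\label{pr_algebra}
Let $\Gamma$ be a fine set grading on an algebra in \eqref{eq_lista}. Then $\A$ is a commutative unital subalgebra of $\End V$, spanned by idempotents, which commutes with $\frt$. Besides,
$$
xy+yx\in\A\qquad\text{for all }x\in L_s,\ y\in L_{\bar s}.
$$
If $L=\sll(V)$ and $\A\ne\F1$, then $\A\cap L$ is a component $L_{s_0}$ with $\bar s_0=s_0$.
\end{pr}

\section{Description of the fine set gradings}\label{sec_descripcion}

In this section $\Gamma$ is a fine set grading on an algebra in \eqref{eq_lista}. Our aim is to find a group grading which refines $\Gamma$.

\subsection{Gradings with only one block}\label{sub_unbloque}

Assume that $\A=\F1$ and $\frt=0$. By Propositions~\ref{pr_dualidad} and~\ref{pr_algebra}, the product $xy$ is a scalar for all $x\in L_s$ and $y\in L_{\bar s}$. Given $0\ne x\in L_s$, we can choose $y$ with $\tr(xy)\ne0$. Hence $x$ is invertible and $L_s=\F y^{-1}$. So all the components are lines spanned by invertible matrices.

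\begin{lm}\label{le_conmutan}
Any two homogeneous elements commute up to a scalar.
\end{lm}

\textbf{Proof.} Let $x\in L_s$ and $y\in L_t$ with $[x,y]\ne0$. Put $r=s*t$ and take $0\ne z\in L_{\bar r}$. Then $\kappa([x,y],z)\ne0$, so the situation is symmetric in $x,y,z$.

We claim that $\ad x\ad y\ad z$ preserves $\Gamma$. Let $a\in L_u$ with $b=[z,a]\ne0$. Then $r*(\bar r*u)=u$, and the components are lines, so $[[x,y],b]$ is a nonzero element of $L_u$. The Jacobi identity and Lemma~\ref{le_tres} give $[x,[y,b]]\in L_u$. By symmetry, the claim holds for the six orderings of $x,y,z$.

As $\frt=0$, no operator $\ad w$ has a nonzero diagonal block relative to $\Gamma$. So the product of $\ad w$ with any of those six operators has trace zero. Now recall that, for $w\in L$,
$$
\tr_L(\ad w)^4=c\,\tr w^4+c'(\tr w^2)^2,
$$
where $c=2n$, $n+8$ and $n-8$ for $\sll(V)$, $\spp(V)$ and $\soo(V)$ respectively. Thus $c\ne0$. The elements $x,y,z$ are pairwise orthogonal, because they do not commute and $[L_u,L_{\bar u}]=0$ for all $u$. Let $\Sigma\in\End V$ be the sum of the six products of $x,y,z$. Polarizing the identity we get $\tr(w\Sigma)=0$ for all $w\in L$. So $\Sigma$ is a scalar (in the symplectic and orthogonal cases $\Sigma\in L$, and hence $\Sigma=0$).

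Two of the six products which differ by an adjacent transposition differ by an element such as $[x,y]z$ or $z[x,y]$, which is a scalar. Hence all six are scalars. In particular $xyz$ and $yxz$ are nonzero scalars, and $xy\in\F^*yx$. \fin

Therefore the nonzero homogeneous elements generate an abelian subgroup of $\mathrm{PGL}(V)$. Different components give different elements of it, and $[x,y]\in\F xy$ for homogeneous $x,y$. So $\Gamma$ is a grading by this group.

\subsection{The blocks of a grading}\label{sub_bloques}

From now on we assume that $\A+\frt\ne\F1$. We introduce an algebra with involution $(R,*)$, with Lie algebra of skew elements $K$, a set grading $K=\bigoplus K_s$ extending $\Gamma$, and a subalgebra $P\subset R$.

\begin{itemize}
\item If $L$ is $\soo(V)$ or $\spp(V)$, take $R=\End V$, $K=L$ and $P=\A\oplus\frt$.
\item If $L=\sll(V)$, take $R=\End V\times(\End V)^{\rm op}$ with the exchange involution, and let $\tr$ be the sum of the traces of the two factors. Identify $K$ with $\gll(V)$ by $z\mapsto(z,-z)$. Extend $\Gamma$ by putting $K_{s_0}=\A$, where $s_0=\bar s_0$ is a new label if $\A=\F1$. There are two possibilities.
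\begin{itemize}
\item The \emph{inner case}: $\A\cap\frt\ne0$. Then $s_0=e$ and $\A=\F1+\frt$. Take $P=\A\times\A$.
\item The \emph{outer case}: $\A\cap\frt=0$. Take $P=\{(q+t,q-t)\mid q\in\A,\ t\in\frt\}$.
\end{itemize}
\end{itemize}

The operation $*$ on the labels has not changed, and the trace form pairs $K_s$ with $K_{\bar s}$. For $q\in\A$, the map $z\mapsto qz+zq$ preserves the components of $K$. Indeed, for $\gll(V)$ it agrees with $J_q$ on $K_s$ if $s\ne s_0$, since then $\tr(qK_s)=0$, and $K_{s_0}=\A$ is an algebra. We have $\frt\frt\subset\A$, and also $\A\frt\subset\frt$ except in the inner case. So $P$ is always a commutative $*$-invariant subalgebra consisting of semisimple elements. Propositions~\ref{pr_dualidad} and~\ref{pr_algebra} give:
\begin{itemize}
\item[(P1)] for $r\in P$, the map $z\mapsto rz+zr^*$ preserves the components of $K$;
\item[(P2)] $K_sK_{\bar s}\subset P$ for all $s$.
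\end{itemize}

Let $p_a$ ($a\in I$) be the primitive idempotents of $P$, and write $p_a^*=p_{a^*}$. There are at least two of them. Put
$$
R_{ab}=p_aRp_b,\qquad K_{ab}=K\cap(R_{ab}+R_{b^*a^*})=K_{b^*a^*}.
$$
For $x\in K_{ab}$, the element $X=p_axp_b$ satisfies $X=p_ax=xp_b$, and we call it the \emph{entry} of $x$. If $b\ne a^*$, then $x=X-X^*$ and $X$ can be any element of $R_{ab}$. If $b=a^*$, then $x=X$ can be any skew element of $R_{aa^*}$. The subspaces $K_{ab}$ are the simultaneous eigenspaces of the maps in (P1), so they are graded.

Let $E_{ab}$ be the set of entries of the nonzero homogeneous elements of $K_{ab}$. Clearly $E_{ab}^*=E_{b^*a^*}$. An element $X\in R_{ab}$ will be called \emph{invertible} if there is $X^{-1}\in R_{ba}$ with $XX^{-1}=p_a$ and $X^{-1}X=p_b$. We write $X^{-*}=(X^{-1})^*$.

\begin{lm}\label{le_rectas}
Let $x\in K_{ab}\cap K_s$ be nonzero, with entry $X$. Then $K_{ab}\cap K_s=\F x$, the element $X$ is invertible, and $X^{-1}$ is the entry of an element spanning $K_{ba}\cap K_{\bar s}$. If $X'\in E_{ab}$ and $\tr(X'X^{-1})\ne0$, then $X'\in\F X$.
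\end{lm}

\textbf{Proof.} The trace form pairs $K_{ab}\cap K_s$ with $K_{ba}\cap K_{\bar s}$. Take $y$ in the latter space with $\tr(xy)\ne0$, and let $Y$ be its entry. By (P2), $XY=p_axyp_a=\lambda p_a$ and $YX=\lambda'p_b$ for some scalars $\lambda,\lambda'$. Since $\tr(xy)$ is $\tr(XY)$ or $2\tr(XY)$, we have $\lambda\ne0$. Computing $XYX$ in two ways gives $\lambda=\lambda'$. The entry $X'$ of any element of $K_{ab}\cap K_s$ satisfies $X'Y\in\F p_a$, so $X'\in\F X$. The last assertion holds because $y$ is orthogonal to $K_t$ for $t\ne s$. \fin

Thus $E_{ab}^{-1}=E_{ba}$, and $E_{ab}$ consists of the nonzero multiples of the members of a basis. It is a basis of $R_{ab}$ if $b\ne a^*$, and of the skew part of $R_{aa^*}$ if $b=a^*$.

Let $x\in K_{ab}$ and $y\in K_{bc}$ have entries $X$ and $Y$. Since $[x,y]=xy-(xy)^*$, we have $p_a[x,y]p_c=XY-(p_{c^*}xyp_{a^*})^*$. If $c\ne a^*$, the last term vanishes unless $a=b=c$. Hence
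\begin{equation}\label{eq_corchete}
p_a[x,y]p_c=\begin{cases}XY-(XY)^*&\text{if }c=a^*,\\ XY&\text{if $c\ne a^*$ and $a,b,c$ are not all equal.}\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq_producto}
E_{ab}E_{bc}\subset E_{ac}\qquad\text{if $c\ne a^*$ and $a,b,c$ are not all equal.}
\end{equation}
For $c=a^*$ we have the following substitute.

\begin{lm}\label{le_simetricos}
If $b\ne a^*$, every element of $E_{ab}E_{ba^*}$ is symmetric or skew.
\end{lm}

\textbf{Proof.} Let $X\in E_{ab}$ and $Y\in E_{ba^*}$ be the entries of $x\in K_s$ and $y\in K_t$. Put $u=XY$, and suppose that $w=u-u^*\ne0$. By \eqref{eq_corchete}, $w\in K_{aa^*}\cap K_{s*t}$. In the same way, starting from $Y^{-1}$ and $X^{-1}$, the element $w'=u^{-1}-u^{-*}=-u^{-1}wu^{-*}$ is a nonzero member of $K_{a^*a}\cap K_{\bar t*\bar s}$. These two spaces are lines paired by the trace form, so
$$
0\ne\tr(ww')=2\tr(wu^{-1}).
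$$
By \eqref{eq_producto}, $X'=wY^{-1}\in E_{ab}$. As $\tr(X'X^{-1})=\tr(wu^{-1})\ne0$, Lemma~\ref{le_rectas} gives $X'\in\F X$. So $u$ is a multiple of the skew element $w$. \fin

\subsection{The inner case}\label{sub_interno}

Here we only use the idempotents of the first factor of $R$, so that $K_{ab}=p_a(\End V)p_b\subset\gll(V)$. There are at least two such idempotents. Fix $a\ne b$ and $X\in E_{ab}$, and put $G=E_{bb}$. By \eqref{eq_producto} we have $G=X^{-1}E_{ab}$ and $E_{ab}G\subset E_{ab}$. So $G$ is a group.

For $g\in G$, $c\ne b$ and $Y\in E_{cb}$, the bracket $[Yg,Y^{-1}]=YgY^{-1}-g$ is homogeneous. Hence $YgY^{-1}$ lies in the same component as $g$. By Lemma~\ref{le_rectas}, the line $\F YgY^{-1}$ does not depend on $Y\in E_{cb}$. Comparing $Y$ with $Yg'$, for $g'\in G$, we find that $\overline G=G/\F^*$ is abelian.

Choose $X_b=p_b$, and $X_c\in E_{cb}$ for $c\ne b$. By \eqref{eq_producto}, $E_{cd}=X_cGX_d^{-1}$ for all $c,d$. Give $X_cgX_d^{-1}$ the degree $\delta_c-\delta_d+\bar g$ in the group $\bigl(\bigoplus_c\Z\delta_c\bigr)\oplus\overline G$, where $\bar g$ is the class of $g$. This is a group grading on $\End V$. Each of its components is either a line $\F X_cgX_d^{-1}$ with $c\ne d$, or the span of the elements $X_cgX_c^{-1}$ for a fixed $g$. In both cases it lies in some $K_s$. So its restriction to $L$ refines $\Gamma$.

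\subsection{The orthogonal, symplectic and outer cases}\label{sub_involucion}

Now all the spaces $R_{ab}$ are nonzero. Each $R_{bb}$ is a matrix algebra or, in the outer case, a product of two matrix algebras. We fix two indices $a,b$ as follows.
\begin{itemize}
\item[(I)] If $*$ has at least two orbits on $I$, take any $a$ and any $b\notin\{a,a^*\}$.
\item[(II)] Otherwise $I=\{a,a^*\}$ with $a\ne a^*$, and we take $b=a$. In this case $K_{aa^*}\ne0$, and $p_a\in E_{aa}$ because $p_a-p_{a^*}\in\frt$.
\end{itemize}
Choose $X\in E_{ab}$ and $Y\in E_{ba^*}$, with $X=p_a$ in case (II). By Lemma~\ref{le_simetricos}, $(XY)^*=\eta XY$ with $\eta=\pm1$. Hence $\Theta=X^*Y^{-1}\in R_{b^*b}$ satisfies $\Theta^*=\eta\Theta$. So $r^\dagger=\Theta^{-1}r^*\Theta$ defines an involution of $R_{bb}$, and
\begin{equation}\label{eq_daga}
(XrY)^*=\eta\,Xr^\dagger Y\qquad(r\in R_{bb}).
\end{equation}
The only central elements of $R_{bb}$ fixed by $\dagger$ are the scalars. Put
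$$
G=X^{-1}E_{ab},\qquad G'=E_{ba^*}Y^{-1}.
$$

\begin{lm}\label{le_grupo}
The set $G$ is a group, and its elements commute up to sign and satisfy $g^\dagger=\pm g$. Moreover $G'\subset G$, with equality in case {\rm(I)}.
\end{lm}

\textbf{Proof.} Both sets contain $p_b$. By Lemma~\ref{le_simetricos} and \eqref{eq_daga}, $(gg')^\dagger=\pm gg'$ for all $g\in G$ and $g'\in G'$. Hence $g^\dagger=\pm g$, $g'^\dagger=\pm g'$ and $gg'=\pm g'g$.

The centralizer of $G'$ is the center of $R_{bb}$. In case (I) this is clear, since $G'$ spans $R_{bb}$. In case (II), $G'$ spans the space of elements fixed by $\dagger$. The centralizer of this space is the center unless $R_{bb}$ is the algebra of $2\times2$ matrices and $\dagger$ is symplectic. That would give $L=\soo_4$, which is not in \eqref{eq_lista}.

Let $g,h\in G$. The elements $g^2$ and $c=ghg^{-1}h^{-1}$ centralize $G'$, so they are central, and therefore $c^2=1$. Applying $\dagger$ to $gh=chg$ we get $c^\dagger c=1$. So $c^\dagger=c$, and $c=\pm1$.

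Thus the elements of $G$ are simultaneous eigenvectors of $\dagger$ and of the conjugations by $G$, and they span $R_{bb}$. If two of them have the same eigenvalues, their quotient is central and fixed by $\dagger$, so it is a scalar. Hence $G$ is the set of all nonzero simultaneous eigenvectors. It follows that $G$ contains $GG$, $G^{-1}$ and $G'$. In case (I), $G'=G$ because $G'$ spans $R_{bb}$. \fin

The elements of $\Theta G$ are symmetric or skew, and $g^*\Theta=\pm\Theta g$ for $g\in G$. We now choose an invertible element $X_c\in R_{cb}$ for each $c\in I$. Take $X_b=p_b$, take $X_{b^*}=\Theta$ if $b^*\ne b$, and take any $X_c\in E_{cb}$ if $c\notin\{b,b^*\}$. If $b^*=b$, then $\Theta\in G'=G$. So $X_{b^*}G=\Theta G$ in any case.

\begin{lm}\label{le_transporte}
We have $E_{cb}=X_cG$ for $c\notin\{b,b^*\}$, and $X_{c^*}^*X_c\in\Theta G$ for all $c\in I$.
\end{lm}

\textbf{Proof.} The second assertion is clear for $c\in\{b,b^*\}$. So let $c\notin\{b,b^*\}$, which means that we are in case (I). We have $E_{ab}=XG$ and $E_{a^*b}=Y^{-1}G$. If $c\notin\{a,a^*\}$ and $W\in E_{ca}$, then $WE_{ab}\subset E_{cb}$ by \eqref{eq_producto}, and equality holds because $WE_{ab}$ spans $R_{cb}$. This proves the first assertion.

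For $c=a^*$ we get $X_a^*X_{a^*}\in G^*X^*Y^{-1}G=\Theta G$. The case $c=a$ follows by applying $*$. If $c\notin\{a,a^*\}$, write $X_{c^*}=WXg$ with $W\in E_{c^*a}$ and $g\in G$. By \eqref{eq_producto}, $W^*X_c\in E_{a^*b}=Y^{-1}G$. Hence $X_{c^*}^*X_c=g^*X^*W^*X_c\in\Theta G$. \fin

Write the abelian group $\overline G=G/\F^*$ additively, and denote by $\bar g$ the class of $g$. Let $X_{c^*}^*X_c=X_{b^*}t_c$ with $t_c\in G$. This element is symmetric or skew, so $\bar t_c=\bar t_{c^*}$. Define the abelian group
$$
U=\Bigl(\overline G\oplus\bigoplus_{c\in I}\Z\delta_c\Bigr)\Big/\bigl\langle\,\delta_c+\delta_{c^*}-\bar t_c\mid c\in I\,\bigr\rangle .
$$
It contains $\overline G$. The quotient $U/\overline G$ has one summand $\Z$ for each orbit of $*$ of size two, and one summand $\Z_2$ for each fixed index. The rule
\begin{equation}\label{eq_grado}
\deg(X_cgX_d^{-1})=\delta_c-\delta_d+\bar g\qquad(g\in G)
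\end{equation}
defines a $U$-grading on the algebra $R$. Up to a scalar, $(X_cgX_d^{-1})^*$ equals $X_{d^*}t_d^{-1}gt_cX_{c^*}^{-1}$, which has the same degree. So $K$ and $L=[K,K]$ inherit a $U$-grading.

\begin{lm}\label{le_refina}
The $U$-grading on $L$ refines $\Gamma$.
\end{lm}

\textbf{Proof.} We first show that the elements of every $E_{cd}$ are $U$-homogeneous. In case (II) we have $E_{bb}=G$ and $E_{bb^*}\subset G\Theta^{-1}$, and the other two sets are obtained by taking inverses and applying $*$.

In case (I), Lemma~\ref{le_transporte}, together with inverses and $*$, covers the pairs in which exactly one of $c,d$ belongs to $\{b,b^*\}$. For any other pair, put $m=b$ if $c,d\notin\{b,b^*\}$, and $m=a$ if $c,d\in\{b,b^*\}$. The elements of $E_{cm}E_{md}$ are $U$-homogeneous and span $R_{cd}$. By \eqref{eq_corchete}, they provide $U$-homogeneous elements of $E_{cd}$ with the same span as $E_{cd}$. Since $E_{cd}$ is a union of independent lines, all its elements are $U$-homogeneous.

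So $K$ is the direct sum of the nonzero spaces $K_{cd}\cap K_s$, and each of them is a $U$-homogeneous line. It remains to see that two such lines with the same $U$-degree have the same label $s$. By \eqref{eq_grado}, different lines in the same $K_{cd}$ have different degrees. Modulo $\overline G$, the degree of $K_{cd}$ is $\delta_c+\delta_{d^*}$. This is zero if $c=d$, and it determines the space $K_{cd}$ if $c\neq d$.

The only case left is that of $x\in K_{cc}\cap K_s$ and $x'\in K_{dd}\cap K_{s'}$ with $d\notin\{c,c^*\}$, whose entries are $X_cgX_c^{-1}$ and $X_dgX_d^{-1}$ for the same $g\in G$. Take a nonzero $w\in K_{cd}\cap K_t$, for some $t$. Its entry is $X_chX_d^{-1}$ with $h\in G$. By \eqref{eq_corchete}, the projections of $[x,w]$ and $[w,x']$ on $K_{cd}$ have entries $X_cghX_d^{-1}$ and $X_chgX_d^{-1}$. These are nonzero and proportional. Hence $s*t=s'*t$, and $s=s'$ by cancellation. \fin

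\subsection{All the fine set gradings}\ \smallskip

\textbf{Proof of Theorem~\ref{te_clasicas}.} Let $\Gamma$ be a fine set grading on $L$. Subsections~\ref{sub_unbloque}, \ref{sub_interno} and~\ref{sub_involucion} provide, in every case, a group grading which refines $\Gamma$. Since $\Gamma$ is fine, it coincides with that group grading. Every set grading is refined by a fine one, and hence by a group grading. In particular, a group grading which is fine among group gradings is fine as a set grading. So both notions of fine grading agree, and they correspond to the MAD-groups. \fin

\section{Technical proofs for arbitrary simple Lie algebras}\label{sec_tec1}

Here $L$ is of any type. We use three classical results, which can be found in \cite[Chapters~II and~III]{Jac}.
\begin{itemize}
\item[(J1)] A set of nilpotent endomorphisms of a finite-dimensional space which is closed under commutators generates a nilpotent associative algebra.
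\item[(J2)] If $A,B$ are endomorphisms of such a space and $[A,[A,B]]=0$, then $[A,B]$ is nilpotent.
\item[(J3)] Every nonzero nilpotent element of $L$ is the first member of an $\sll_2$-triple.
\end{itemize}

\subsection{The Fitting decomposition}

Let $\Gamma$ be any set grading on $L$. Fix $x\in L_s$, with semisimple part $x_{\rm ss}$, and put $D=\ad x$. Let $L=L^0\oplus L^1$ be the Fitting decomposition, with $D$ nilpotent on $L^0$ and invertible on $L^1$. Let $\pi$ be the projection onto $L^1$. The subspace $L^1+[L^1,L^1]$ is an ideal, so
\begin{equation}\label{eq_genera}
L=L^1+[L^1,L^1]\qquad\text{if }L^1\ne0.
\end{equation}
We write $L^0(x)$ and $L^1(x)$ when it is necessary to specify $x$.

Consider the partial map $\varphi(u)=s*u$, and call $u$ \emph{periodic} if $\varphi^k(u)=u$ for some $k\ge1$. The space $L^1$ is graded, since it is the image of a power of $D$. Put $L^1_u=L^1\cap L_u$. As $D$ is bijective on $L^1$, the map $\varphi$ permutes the labels with $L^1_u\neq0$, and $DL^1_u=L^1_{\varphi(u)}$ for these labels.

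\begin{lm}\label{le_fitting}
The subspace $L^0$ is graded.
\end{lm}

\textbf{Proof.} We show that $\pi$ preserves $\Gamma$. Let $k$ be a multiple of all the periods such that $D^kL^0=0$. If $u$ is periodic and $a\in L_u$, then $D^k\pi a=D^ka\in L^1_u$, so $\pi a\in L^1_u$. Call a label $u$ \emph{bad} if it is not periodic and $\pi L_u\ne0$. We must prove that there are no bad labels.

Otherwise, since bad labels do not lie on cycles, we can choose a bad $u$ which is not the image under $\varphi$ of a bad label. Let $\rho$ be the projection onto $L_u$ given by $\Gamma$. If $c\in L_v$ and $\rho Dc\ne0$, then $\varphi(v)=u$. So $v$ is neither periodic nor bad, and $\pi c=0$. It follows that
\begin{equation}\label{eq_malo}
\pi\rho D=0 .
\end{equation}

Since $L^1_u=0$, Equation~\eqref{eq_genera} gives homogeneous $b,b'\in L^1$ with $[b,b']\in L_u$ and $\pi[b,b']\ne0$. Consider the homogeneous elements
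$$
c_i=[D^ib,D^{-i}b']\qquad(i\in\Z).
$$
We have $c_i+c_{i+1}=D[D^ib,D^{-i-1}b']$. By \eqref{eq_malo}, $\pi\rho c_i=(-1)^i\pi c_0\ne0$. Hence $c_i\in L_u$, and $\pi c_i=(-1)^i\pi c_0$ for all $i$.

On the other hand, decompose $b=\sum b_\alpha$ and $b'=\sum b'_\beta$ into generalized eigenvectors of $D$. Then
$$
\pi c_i=\sum_{\alpha+\beta\ne0}[D^ib_\alpha,D^{-i}b'_\beta]=\sum_{\alpha+\beta\ne0}(\alpha/\beta)^i\,f_{\alpha\beta}(i),
$$
where the $f_{\alpha\beta}$ are polynomials with coefficients in $L$. No ratio $\alpha/\beta$ in this sum equals $-1$. This contradicts the linear independence of the functions $i\mapsto\lambda^ii^j$. \fin

\begin{lm}\label{le_fijo}
If $\varphi$ fixes some label $u$ with $L^1_u\ne0$, then $\ad x_{\rm ss}$ preserves $\Gamma$.
\end{lm}

\textbf{Proof.} Write $L^1=A\oplus B$, where $A\neq0$ is the sum of the $L^1_u$ with $\varphi(u)=u$, and $B$ is the sum of the others. Put $\frp=L^0\oplus A$. This space is spanned by homogeneous generalized eigenvectors of $D$, so it suffices to prove that $\frp=L$. Note that $D$ has trace zero on $B\cong L/\frp$.

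No nonzero homogeneous element of $B$ is a generalized eigenvector. Indeed, let $w$ have period $\ell\ge2$, and let $\zeta$ be a primitive $\ell$-th root of unity. The map which acts on $L^1_{\varphi^i(w)}$ by $\zeta^i$ conjugates $D$ into $\zeta D$ and fixes $L^1_w$ pointwise. So a generalized eigenvector in $L^1_w$ would have two different eigenvalues. Thus $\frp$ is the span of all the homogeneous generalized eigenvectors, and it is a subalgebra.

Next we claim that
\begin{equation}\label{eq_AL}
[A,L]\subset\frp .
\end{equation}
Suppose that $\varphi(u)=u$, $b\in L_v$ and $[L^1_u,b]\not\subset\frp$. Then $w=u*v$ is not fixed by $\varphi$. For all $a$ in a dense subset of $L_u^1$, the element $D[a,b]=[Da,b]+[a,Db]$ is a nonzero member of $L_{\varphi(w)}$. As $[Da,b]\in L_w$, Lemma~\ref{le_tres} gives $[Da,b]=0$. Since $DL^1_u=L^1_u$, we get $[L^1_u,b]=0$, a contradiction.

Take a Cartan subalgebra containing $x_{\rm ss}$, with root system $\Phi$. Let $\Phi_0$ be the set of roots of $L^0$. The space $A=\frp\cap L^1$ is an $L^0$-module, so it is a sum of root spaces. Its set of roots $\Phi_A$ is invariant under the Weyl group $W_0$ of $\Phi_0$. By \eqref{eq_AL},
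\begin{equation}\label{eq_raices}
\beta\in\Phi_A,\ \ \gamma\in\Phi,\ \ \gamma\ne\beta,\ \ (\beta,\gamma)>0\quad\Longrightarrow\quad\gamma,\ \beta-\gamma\in\Phi_0\cup\Phi_A .
\end{equation}
We define a nonempty $W_0$-invariant set $\Psi=-\Psi$ of roots such that every root which is not orthogonal to $\Psi$ lies in $\Psi\cup\Phi_0$.
\begin{itemize}
\item If $\Phi_A\cap(-\Phi_A)\ne\emptyset$, take this intersection as $\Psi$. The required property follows from \eqref{eq_raices}.
\item Otherwise choose $\lambda$ such that $\Psi^+=\{\beta\in\Phi_A\mid\beta(x_{\rm ss})=\lambda\}$ is nonempty, and take $\Psi=\Psi^+\cup(-\Psi^+)$. Let $\beta\in\Psi^+$, and let $\gamma\notin\Phi_0$ be a root different from $\beta$ with $(\beta,\gamma)>0$. By \eqref{eq_raices}, $\gamma\in\Phi_A$, and then both $\pm(\beta-\gamma)$ lie in $\Phi_0\cup\Phi_A$. So $\beta-\gamma\in\Phi_0$ and $\gamma\in\Psi^+$.
\end{itemize}
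The span of $\Psi$ is then invariant under all the reflections of $\Phi$, so it is the whole space. Hence $\Phi=\Psi\cup\Phi_0$. In the first case this means that $\frp=L$. In the second case $L/\frp\ne0$ and the only eigenvalue of $D$ on it is $-\lambda\ne0$, which is impossible because the trace is zero. \fin

\subsection{On the duality of a fine set grading}\ \smallskip

\textbf{Proof of Proposition~\ref{pr_dualidad}.} Let $\frt_0$ be the set of semisimple elements of $\frt$. The eigenspaces of such an element refine $\Gamma$ to a set grading. As $\Gamma$ is fine, the element acts by a scalar on each component. So $\frt_0$ is a toral subalgebra, and each component has a \emph{weight} in $\frt_0^*$.

\smallskip
\emph{Step 1. A nonzero nilpotent element $x\in L_s$ has nonzero weight.}
By (J3) there is $y$ with $[[x,y],x]=2x$. Let $y_t$ be the homogeneous components of $y$, and let $H$ be the set of homogeneous elements $z$ with $[z,L_s]\subset L_s$. The sum $h$ of those $[x,y_t]$ which belong to $H$ satisfies $[h,x]=2x$. Since $H$ is closed under brackets, (J1) gives some $z\in H$ which does not act nilpotently on $L_s$. By Lemma~\ref{le_fijo}, $z_{\rm ss}\in\frt_0$, and it acts nontrivially on $L_s$.

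\smallskip
\emph{Step 2. A homogeneous element $x$ of weight zero is semisimple.}
The centralizer $C$ of $\frt_0+\F x_{\rm ss}$ is graded, by Lemma~\ref{le_fitting}. It contains $x$, and $\ad x$ is nilpotent on it. If $[x,C]\ne0$, there is a homogeneous $a\in C$ with $[x,a]\ne0$ and $[x,[x,a]]=0$. By (J2), $[x,a]$ is nilpotent, which contradicts Step~1. So $x$ lies in the center of $C$. This center consists of semisimple elements, since $C$ is the centralizer of a toral subalgebra.

\smallskip
We will now find, for each $s$, a label $\bar s$ such that
\begin{equation}\label{eq_inverso}
\bar s*(s*u)=u\qquad\text{whenever $s*u$ is defined.}
\end{equation}
Fix $x\in L_s$ such that $[x,L_u]\ne0$ for all $u$ with $s*u$ defined. A generic element of $L_s$ will do.

\smallskip
\emph{Step 3. Equation~\eqref{eq_inverso} holds if $L_s$ has weight $\alpha\ne0$.}
In this case $x$ is nilpotent. By (J3) there is an element $y'$ with $[[x,y'],x]=2x$, and we can take it of weight $-\alpha$. For some homogeneous component $y$ of $y'$, the element $h=[x,y]$ satisfies $0\ne[h,x]\in L_s$. By Step~2 and Lemma~\ref{le_fijo}, $h\in\frt_0$. After rescaling $y$, we have an $\sll_2$-triple $(x,h,y)$.

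Put $E=\ad x$ and $F=\ad y$. The operator $FE$ is diagonalizable and has the same kernel as $E$. So it suffices to show that $FE$ preserves $\Gamma$, and then to take for $\bar s$ the label of $y$.

If $h$ acts on $L_u$ by $k\ne0$, the identity $EFa-FEa=ka$ and Lemma~\ref{le_tres} give $FEL_u\subset L_u$. If $h$ annihilates $L_u$, then by \eqref{eq_genera} this component is spanned by nonzero brackets $c=[b,b']$, where $b,b'\in L^1(h)$ are homogeneous eigenvectors of $FE$. We have
$$
FEc=F[Eb,b']+F[b,Eb'],\qquad F[Eb,b']=[FEb,b']+[Eb,Fb'].
$$
If $Eb\ne0$, then $[FEb,b']$ is a nonzero multiple of $c$, and Lemma~\ref{le_tres} gives $F[Eb,b']\in L_u$. This is also true if $Eb=0$. The same argument applies to $F[b,Eb']$. Hence $FEc\in L_u$.

\smallskip
\emph{Step 4. Equation~\eqref{eq_inverso} holds if $L_s$ has weight zero.}
Now $D=\ad x$ is semisimple. So $L^1_u\ne0$ whenever $\varphi(u)=s*u$ is defined, and therefore $\varphi$ is injective. Together with Step~3, this proves cancellation for all the labels.

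Choose a basis of $\F$ over the field generated by the roots of unity, and apply complex conjugation to the coordinates. We get an additive bijection $\tau$ of $\F$ with $\tau(\zeta\lambda)=\zeta^{-1}\tau(\lambda)$ for every root of unity $\zeta$. The operator which acts by $\tau(\lambda)$ on the $\lambda$-eigenspace of $D$ is a derivation, say $\ad y$. It is a polynomial in $D$, so $y$ has weight zero.

If $u$ has period $\ell$, then $L^1_u$ is a sum of eigenspaces of $D^\ell$. The number $\lambda\tau(\lambda)$ is the same for all the $\ell$-th roots $\lambda$ of a given scalar. So on each of those eigenspaces $\ad y$ is a nonzero multiple of $D^{-1}$. As $y$ annihilates the graded space $L^0$, we get that $[y,L_u]=L^1_{\varphi^{-1}(u)}$ if $L^1_u\ne0$, and that $[y,L_u]=0$ otherwise.

It remains to see that $y$ is homogeneous. Its homogeneous components $y_t$ are semisimple by Step~2. By cancellation, the nonzero spaces $[y_t,L_u]$, for fixed $u$, lie in different components. So at most one $y_t$ acts nontrivially on each $L_u$. If $y_t\ne0$ and $t'\ne t$, then $y_{t'}$ annihilates $L^1(y_t)$, and $y_{t'}=0$ by \eqref{eq_genera}. We take for $\bar s$ the label of $y$.

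\smallskip
\emph{Step 5. Conclusion.}
If $\kappa(L_s,L_t)\ne0$, some operator in $\ad L_t\ad L_s$ has a nonzero diagonal block. So $t*(s*u)=u$ for some $u$, and $t=\bar s$ by cancellation. As $\kappa$ is nondegenerate and symmetric, it pairs $L_s$ with $L_{\bar s}$, and $s\mapsto\bar s$ is an involution. If $s*u=r$, then $\kappa(L_u,[L_s,L_{\bar r}])=\kappa([L_u,L_s],L_{\bar r})\ne0$. So $s*\bar r=\bar u$, and $\bar s*\bar u=\bar r$. This proves i).

Suppose that $t*u=u$. Then $L_t$ has weight zero. By Step~2 and Lemma~\ref{le_fijo}, every $z\in L_t$ with $[z,L_u]\ne0$ lies in $\frt_0$. Hence $L_t\subset\frt_0$. By cancellation, the homogeneous components of an element of $\frt$ belong to $\frt$, and the label of each nonzero one fixes some $u$. So $\frt=\frt_0$, and it is a sum of components.

Let $z\in L_t$ and $z'\in L_{t'}$ be nonzero elements of $\frt$. By \eqref{eq_genera}, $z'$ does not annihilate $L^1(z)$. So $t*u=u=t'*u$ for some $u$, and $t=t'$. Hence $\frt$ is zero or a single component $L_e$. Finally, \eqref{eq_inverso} gives $\bar e=e$ and $[L_s,L_{\bar s}]\subset\frt$. \fin

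\subsection{Arbitrary set gradings}\label{sub_arbitrarias}

For dual bases $\{z_i\}$, $\{z^i\}$ of $L$, consider the operator
$$
\Omega=\sum_i\ad z_i\otimes\ad z^i
$$
on $L\otimes L$. Its eigenspaces are those of the Casimir element. Given a fine set grading, we can choose homogeneous dual bases, and Proposition~\ref{pr_dualidad} gives
\begin{equation}\label{eq_omega}
\Omega(L_u\otimes L_{\bar v})\subset\sum_tL_{t*u}\otimes L_{\overline{t*v}},
\end{equation}
where $t$ runs over the labels for which both $t*u$ and $t*v$ are defined.

\smallskip
\textbf{Proof of Theorem~\ref{te_general}.} Choose a fine refinement of the given grading. For labels $u,v$ of the refinement, write $u\sim v$ if $L_u$ and $L_v$ lie in the same component of the given grading. If $t*u$ and $t*v$ are defined, then $u\sim v$ implies $t*u\sim t*v$. The converse follows by applying $\bar t$. By \eqref{eq_omega}, both summands in
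$$
L\otimes L=\Bigl(\bigoplus_{u\sim v}L_u\otimes L_{\bar v}\Bigr)\oplus\Bigl(\bigoplus_{u\not\sim v}L_u\otimes L_{\bar v}\Bigr)
$$
are invariant under $\Omega$. So they are invariant under the projection $\Pi$ onto the Cartan square of $L$, which is an eigenspace of $\Omega$ contained in $S^2L$.

We have $\Pi(x\otimes y)\ne0$ for all nonzero $x,y\in L$. Otherwise the pairs of lines annihilated by $\Pi$ would form a nonempty invariant projective variety. It would contain a point fixed by a Borel subgroup, which is given by two highest root vectors, and $\Pi$ does not annihilate their tensor product.

For nonzero $x\in L_u$ and $y\in L_{\bar v}$, the equality $\Pi(x\otimes y)=\Pi(y\otimes x)$ now shows that $u\sim v$ if and only if $\bar u\sim\bar v$. This proves a). If $t\sim t'$ and $t*u\sim t'*v$, then $u=\bar t*(t*u)\sim\bar t'*(t'*v)=v$. This proves b).

For the last assertion we use the standard tangent space argument. There are finitely many possibilities for the dimensions of the components and for the partial operation $*$. Fix those of a set grading $\Gamma$, and put $L_{s*t}=0$ when $s*t$ is undefined. The decompositions of $L$ with these dimensions satisfying $[L_s,L_t]\subset L_{s*t}$ form a variety $\mathcal Y$, on which $\aut L$ acts. A tangent vector to $\mathcal Y$ at $\Gamma$ is given by an endomorphism $N$ of $L$, with zero diagonal blocks, such that
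$$
N[x,y]-[Nx,y]-[x,Ny]\in L_{s*t}\qquad(x\in L_s,\ y\in L_t).
$$
By b), none of the three terms has a component in $L_{s*t}$. So $N$ is a derivation, and it is tangent to the orbit of $\Gamma$. Hence this orbit is open in $\mathcal Y$, and a variety has only finitely many open orbits. \fin

\section{Technical proofs for the classical algebras}\label{sec_tec2}

We keep the notation of Subsection~\ref{sub_clasicas}, and we denote by $\J_0$ the trace zero part of $\J$. It is an irreducible $L$-module, except that it is zero for $\spp_2$. We identify $L\otimes L$ with $\End L$, so that $x\otimes y$ is the map $z\mapsto\tr(yz)x$. Then $S^2L$ is the space of selfadjoint operators. Its well-known decomposition is given in the following table, in which each irreducible summand is followed by the eigenvalue of the Casimir element, suitably normalized.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
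\hline
$L$ & Trivial & $\J_0$ & \multicolumn{2}{c|}{Remaining summands}\\
\hline\hline
$\sll(V)$ & $0$ & $L:\ 2n$ & $V(2\omega_1+2\omega_{n-1}):\ 4n+4$ & $V(\omega_2+\omega_{n-2}):\ 4n-4$\\
\hline
$\spp(V)$ & $0$ & $\Lambda^2_0V:\ 2n$ & $S^4V:\ 4n+16$ & $V(2\omega_2):\ 4n+4$\\
\hline
$\soo(V)$ & $0$ & $S^2_0V:\ 2n$ & $V(2\omega_2):\ 4n-4$ & $\Lambda^4V:\ 4n-16$\\
\hline
\end{tabular}
\end{center}

\noindent The last summand is absent for $\sll_3$ and $\spp_2$. For the algebras in \eqref{eq_lista}, the remaining summands have eigenvalues different from $0$ and $2n$. This is false for $\soo_8$.

Let $\mu\colon S^2L\to\J$ be the restriction of the product $x\otimes y\mapsto xy$. If $\{z_i\}$ and $\{z^i\}$ are dual bases of $L$ for the trace form, then
\begin{equation}\label{eq_mu}
\mu(T)=\sum_iT(z_i)z^i,\qquad \tr_L(J_qT)=2\tr(q\,\mu(T))\qquad(T\in S^2L,\ q\in\J).
\end{equation}
Put $\varepsilon=1$ for $\soo(V)$ and $\varepsilon=-1$ for $\spp(V)$. For $r\in\End V$ we have the familiar formulas
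$$
\sum_iz_irz^i=\begin{cases}\tr(r)1-\frac1nr&\text{for }\sll(V),\\[2pt] \frac12\bigl(\tr(r)1-\varepsilon r^*\bigr)&\text{for $\soo(V)$ and $\spp(V)$.}\end{cases}
$$
Let $q\in\J_0$. Then $J_q^2(z)=\proj(q^2z+zq^2+2qzq)$, with the additional term $-\frac4n\tr(qz)q$ in the case of $\sll(V)$. Substituting in \eqref{eq_mu}, we obtain
\begin{equation}\label{eq_constantes}
\mu(J_q)=c_1q,\qquad\mu(J_q^2)\in c_2q^2+\F1,
\end{equation}
where $(c_1,c_2)=(n-\frac4n,\,n-\frac{12}n)$ for $\sll(V)$, and $(c_1,c_2)=(\frac{n-2\varepsilon}2,\,\frac{n-4\varepsilon}2)$ in the other cases. These constants are nonzero. Also, $J_1=2\,\mathrm{id}$, and $\mu(J_1)$ is a nonzero scalar. Thus the two eigenspaces of the Casimir element on $S^2L$ with eigenvalues $0$ and $2n$ are $\F J_1$ and $J_{\J_0}$, and the sum of the others is $\ker\mu$.

\smallskip
\textbf{Proof of Proposition~\ref{pr_algebra}.} By Proposition~\ref{pr_dualidad}, the operators preserving $\Gamma$ form the space $\bigoplus_sL_s\otimes L_{\bar s}$. This space is invariant under the flip and, by \eqref{eq_omega}, under $\Omega$. The form $\tr_L(TT')$ is nondegenerate on it, and hence on its symmetric part $\D$. By the previous paragraph there is an orthogonal decomposition
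$$
\D=\F J_1\oplus J_{\A_0}\oplus(\D\cap\ker\mu),\qquad\text{where }\A_0=\A\cap\J_0 .
$$
It follows that $\mu(\D)=\A$. In particular, $xy+yx\in\A$ for $x\in L_s$ and $y\in L_{\bar s}$. It also follows, by \eqref{eq_mu} and \eqref{eq_constantes}, that the trace form of $V$ is nondegenerate on $\A_0$, and hence on $\A$.

Let $q,q'\in\A_0$. For $z\in L$ we have $[\ad z,J_q]=J_{[z,q]}$. If $z\in\frt$, the left side is zero, since $z$ acts by scalars on the components. So $\frt$ commutes with $\A$. For any $z\in L$,
$$
2c_1\tr(z[q,q'])=\tr_L\bigl(J_{[z,q]}J_{q'}\bigr)=\tr_L\bigl(\ad z\,[J_q,J_{q'}]\bigr).
$$
The middle term vanishes if $z\in\frt$. The last one vanishes if $z$ is homogeneous and not in $\frt$, because then $\ad z$ has zero diagonal blocks. As $[q,q']\in L$, we conclude that $[q,q']=0$.

Since $J_q^2\in\D$, Equation~\eqref{eq_constantes} gives $q^2\in\A$. So $\A$ is a commutative unital subalgebra of $\End V$. A nilpotent element of $\A$ would be orthogonal to $\A$, so it must be zero. Hence $\A$ is spanned by idempotents.

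Finally, let $L=\sll(V)$, and let $p\in\A$ be an idempotent of rank $k$, with $0<k<n$. The operator $J_p$ acts by $2$ on $\sll(pV)$, by $0$ on $\sll((1-p)V)$, by $1$ on the two off-diagonal blocks, and by $2(1-k/n)$ on $\proj(p)=p-\frac kn1$. So $\sll(pV)\oplus\sll((1-p)V)$ is a sum of eigenspaces of $J_p$, and it is graded. As $n\ge3$, its centralizer in $L$ is $\F\proj(p)$. Hence $\proj(p)$ is homogeneous.

Apply Lemma~\ref{le_tres} to $\proj(p)+\proj(p')=\proj(p+p')$, for different primitive idempotents $p,p'$ of $\A$. We find that $\A\cap L$ is contained in a single component $L_{s_0}$. The element $q=\proj(p)$ is invertible and $\tr q^2\ne0$, so $\bar s_0=s_0$. For $y\in L_{s_0}$ we have $qy+yq\in\A$ and $[q,y]\in\frt$. Then $2qy\in\A+\frt$ commutes with $q$, so $y$ commutes with $q$ too. Therefore $2qy\in\A$, and $y\in\A$. This proves that $\A\cap L=L_{s_0}$. \fin

\begin{thebibliography}{99}

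\bibitem{BSZ} Y.~Bahturin, I.~Shestakov and M.~Zaicev, \emph{Gradings on simple Jordan and Lie algebras}, J. Algebra \textbf{283} (2005), 849--868.

\bibitem{DV} C.~Draper and A.~Viruel, \emph{Fine gradings on $\mathfrak e_6$}, arXiv:1207.6690.

\bibitem{E1} A.~Elduque, \emph{A Lie grading which is not a semigroup grading}, Linear Algebra Appl. \textbf{418} (2006), 312--314.

\bibitem{E2} A.~Elduque, \emph{More non-semigroup Lie gradings}, Linear Algebra Appl. \textbf{431} (2009), 1603--1606.

\bibitem{E3} A.~Elduque, \emph{Fine gradings on simple classical Lie algebras}, J. Algebra \textbf{324} (2010), 3532--3571.

\bibitem{E4} A.~Elduque, \emph{Non-group gradings on simple Lie algebras}, arXiv preprint, 2021.

\bibitem{EK} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Mathematical Surveys and Monographs 189, American Mathematical Society, 2013.

\bibitem{HPP} M.~Havl\'{\i}\v cek, J.~Patera and E.~Pelantov\'a, \emph{On Lie gradings II}, Linear Algebra Appl. \textbf{277} (1998), 97--125.

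\bibitem{Hes} W.~H.~Hesselink, \emph{Special and pure gradings of Lie algebras}, Math. Z. \textbf{179} (1982), 135--149.

\bibitem{Jac} N.~Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem{PZ} J.~Patera and H.~Zassenhaus, \emph{On Lie gradings I}, Linear Algebra Appl. \textbf{112} (1989), 87--159.

\bibitem{Yu} J.~Yu, \emph{Maximal abelian subgroups of compact simple Lie groups of type E}, Geom. Dedicata \textbf{185} (2016), 205--269.

\end{thebibliography}

\end{document}
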